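\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\dep}{\mathrm{depth}}

\begin{document}
\title{Optimal Indices for Successor Search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Cohen, Fiat, Hershcovitch and Kaplan index a sorted table of $n$ keys of $w$ bits with $O(n\log w)$ bits, so that a successor query reads $O(1)$ keys and exceeds the optimal time by $O(\log w)$. We remove the additive term. We also prove that, for $n\le 2^{w/2}$, reading $O(1)$ keys requires $\Omega(n\log w)$ bits, even with randomization.

Both statements belong to a trade-off that is tight for every index size $r\le nw$ and every $n\le 2^{w-1}$. Let $\lambda=\log(w-\lceil\log n\rceil+1)$ and $B=n\lambda/(r+\lambda)$. The optimal query time is $\Theta(\tau+\log(2+B))$, where $\tau$ is the optimal time with linear space. The optimal number of keys read by a deterministic query is $(1-o(1))\log B$. For randomized queries that read $t$ keys in expectation, with $n$ and $w$ large compared to $t$ and $n\le 2^{w/2}$, the smallest index has $\Theta(n\log w/4^t)$ bits.
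\end{abstract}

\section{Introduction}

An \emph{index} for successor search is a bit string kept beside a sorted table of $n$ keys, each $w$ bits long. It has three costs: its size, the number of keys that a query reads from the table (\emph{key probes}), and the query time. When $O(nw)$ bits are allowed, the optimal time $\tau$ was determined by P\v{a}tra\c{s}cu and Thorup \cite{PT06}. When no index is allowed, Yao \cite{Yao} showed that binary search is optimal. This paper covers the range in between.

The following upper bounds are closest to ours.
\begin{enumerate}
\item Grossi, Orlandi, Raman and Rao \cite{GORR} search blind tries, which take $O(\log w)$ bits per key, using lookup tables of size $2^{\Omega(w)}$. The $z$-fast trie \cite{BBPV09,BBV} needs no such tables, and takes $O(n\log w)$ bits and $O(\log w)$ time.
\item Cohen, Fiat, Hershcovitch and Kaplan \cite{CFHK} obtain $O(n\log w)$ bits, $O(1)$ key probes and time $O(\tau+\log w)$. They ask whether the last term is needed.
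\item Domingues \cite{Dom1} gives dynamic indices for $w$ keys, with $O(w^\epsilon/\epsilon)$ bits per key and time $O(1/\epsilon)$, or with $o(1)$ bits per key and time $O(\sqrt{\log w})$. A later preprint \cite{Dom2} concerns the redundancy of small dynamic dictionaries. We have not seen its body. It may overlap with the constant-time node of Section~\ref{sec:node}, so we claim no priority for that node.
\end{enumerate}

\begin{table}[htb]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
Reference & Index size (bits) & Key probes & Time\\ \hline
\cite{FW,PT06} & $O(nw^{4/5})$ & $O(1)$ & $O(\tau)$\\
\cite{CFHK} & $O(n\log w)$ & $O(1)$ & $O(\tau+\log w)$\\
\cite{Dom1,PT06} & $O(nw^\epsilon/\epsilon)$ & $O(\log(1/\epsilon))$ & $O(\tau+1/\epsilon)$\\
\cite{Dom1,PT06} & $O(n)$ & $O(\sqrt{\log w})$ & $O(\tau+\sqrt{\log w})$\\ \hline
Theorem~\ref{thm:upper} & $O(n\log w/2^t)$ & $t+O(1)$ & $O(\tau+t)$\\
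Theorem~\ref{thm:lower}, deterministic & $\Omega(n\log w/(2^t t^{O(1)}))$ & $t$ & any\\
Theorem~\ref{thm:lower}, randomized & $\Omega(n\log w/4^t)$ & $t$ expected & any\\ \hline
\end{tabular}
\smallskip
\caption{Indices for successor search. The lower bounds are shown for $n\le 2^{w/2}$ and $n$ large compared to $t$.}
\end{table}

The lower bounds we know of concern different problems. Weak prefix search needs $\Omega(n\log w)$ bits \cite{BBPV10}, and monotone minimal perfect hashing needs $\Omega(n\log\log w)$ bits \cite{AFK}. In both, the query has no access to the keys. Other bounds treat bit probes to a bit vector \cite{Gol}, restricted classes of learned indices \cite{CSH}, or dynamic dictionaries \cite{DAm}. None of these shows that $n\log w$ bits are needed by a query that may read even a few whole keys. Our main contribution is a proof that they are, together with the rate at which further key probes reduce the size.

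\section{High level overview of our results and their implications}

\noindent{\bf Computation model:} The table is $A[1]<\dots<A[n]$, with $n\le 2^{w-1}$. The index has $r\le nw$ bits. A query $x$ asks for $\rank(x)=|\{i:A[i]\le x\}|$ or for the successor $A[\rank(x)+1]$. All our bounds hold for both versions.

Time is measured on a $w$-bit RAM with multiplication. As with fusion trees, the program may contain $O(1)$ words of constants that depend on the parameters but not on the keys. Our lower bounds charge only for key probes. They allow the preprocessing and the query to share free random bits. For a randomized algorithm, the expected number of probes and the error probability are bounded for every table and every query.

Logarithms are binary, and
\[
L=w-\lceil\log n\rceil,\qquad \lambda=\log(L+1),\qquad B=\frac{n\lambda}{r+\lambda}.
\]
Thus $B\le n$, and $\lambda=\Theta(\log w)$ when $n\le 2^{w/2}$. With $\lg y=\lceil\log(y+2)\rceil$ and $a=\lg w$, define
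\[
\tau(n,w)=1+\min\left\{\log_w n,\ \lg\frac{w-\lg n}{a},\
\frac{\lg\frac wa}{\lg\left(\frac{a}{\lg n}\lg\frac wa\right)},\
\frac{\lg\frac wa}{\lg\left(\lg\frac wa\big/\lg\frac{\lg n}{a}\right)}\right\}.
\]
By \cite{PT06}, the optimal time of deterministic successor queries with $O(n)$ words of space is $\Theta(\tau(n,w))$, and the lower bound counts memory probes only. A static hash table \cite{FKS} converts successors to ranks within the same bounds.

\subsection{The trade-off}

\begin{theorem}\label{thm:upper}
For every integer $0\le t\le\log n$ there is an index of $O(n\lambda/2^t)$ bits with which a deterministic query makes $t+O(1)$ key probes and takes $O(\tau(n,w)+t)$ time.
\end{theorem}

\begin{theorem}\label{thm:lower}
Suppose that an index of $r$ bits supports queries with $t$ key probes, and that $B\ge16$.
\begin{enumerate}
\item[(a)] If the algorithm is randomized, with error probability $\varphi\le1/2$ and $t$ probes in expectation, then $t\ge\frac{1-\varphi}{2}\log B-O(1)$.
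\item[(b)] If it is deterministic, then $t\ge\log B-O(\log\log B)$. If also $\lambda\ge\log^5B$, then $t\ge\log B-O(\log\log\log B)$.
\end{enumerate}
\end{theorem}

\begin{corollary}
For all $n\le2^{w-1}$ and $r\le nw$, the optimal deterministic query time is $\Theta(\tau(n,w)+\log(2+B))$. As $B\to\infty$, the optimal number of key probes is $(1-o(1))\log B$ for deterministic queries and $\Theta(\log B)$ for randomized ones.
\end{corollary}
\begin{proof}
Use the least $t$ for which the index of Theorem~\ref{thm:upper} fits in $r$ bits. If there is none, then $r=O(\lambda)$, so $n=O(B)$ and binary search suffices. The lower bounds are Theorem~\ref{thm:lower} and \cite{PT06}. \qed
\end{proof}

In particular, $O(1)$ key probes force $B=O(1)$, and so $r=\Omega(n\lambda)$ for large $n$. For $n\le2^{w/2}$, the case $t=0$ of Theorem~\ref{thm:upper} therefore has optimal size and optimal time simultaneously.

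\subsection{Sharpness}

One may suspect that the factor $1/2$ in part (a) and the lower order term in part (b) are artifacts of the proof. Neither can be removed. The next theorem counts only key probes, and is proved in Appendix~\ref{app:sharp}.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[(a)] For every integer $1\le k\le\min\{n,\log w/\log\log w\}$ there is an index of $O(n\log w/k)$ bits with which a randomized query never errs and makes $\frac12\log k+O(1)$ key probes in expectation.
\item[(b)] For every $\epsilon>0$, every large enough $t$, and all $n,w$ large enough compared to $t$, there is a deterministic index of $\epsilon n\log w/2^t$ bits with $t$ key probes.
\end{enumerate}
\end{theorem}

Let $t$ exceed an absolute constant, let $n,w$ be large compared to $t$, and let $n\le2^{w/2}$. By Theorems~\ref{thm:lower} and~\ref{thm:sharp}, the smallest error-free randomized index has $\Theta(n\log w/4^t)$ bits. The smallest deterministic index has $n\log w/(2^tg)$ bits, where $g$ tends to infinity with $t$ and $g\le(\log t)^{O(1)}$. We do not determine $g$ more precisely.

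\subsection{Techniques}

The upper bound follows the plan of \cite{CFHK}: bucket the keys, and search a blind trie by means of a bit selector. A fusion node \cite{FW} selects bits in constant time, but it stores a mask and a multiplier of $\Theta(w)$ bits. We store short lists of block numbers and regenerate both words during the query.

For the lower bound we use a complete binary trie whose branching positions are random, on a scale that shrinks from each level to the next. Without probing below a node, the algorithm cannot locate the bit of the query that chooses the child. Hiding a subproblem behind a common prefix of unknown length comes from round elimination \cite{MNSW}, and nested random scales appear in \cite{AFK}. To control probes to other parts of the table we freeze most of it, as is common in lower bounds for indices (see \cite{Gol}).

\section{Bit Selectors}\label{sec:select}

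In this section and the next, $k\ge2$ is the least power of two with $k^{10}\ge L$, and $f=C\lceil\lambda\rceil$ for a large constant $C$. Since $k^8f^2=O(L)$, all the integers below have $O(L)$ bits and occupy $O(1)$ words. We write $x_p$ for the coefficient of $2^p$ in $x$.

A \emph{vector} consists of at most $k$ fields of $f$ bits. A \emph{matrix} is a concatenation of rows of $R$ bits, where $R\ge kf$ is a multiple of $f$, and each row holds a vector in its low bits. Rows are numbered from $0$, and $J$ is the constant matrix whose entries in row $j$ all equal $j$. We choose $C$ so that all entries and sums below are less than $2^{f-1}$. The following standard operations \cite{FW} take $O(1)$ time, with unused columns masked out.
\begin{itemize}
\item Copy a vector to every row, or sum every column (multiply by $\sum_j2^{jR}$).
\item Copy the first entry of every row across that row, or sum every row (multiply by $\sum_{i<k}2^{if}$).
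\item Compare two matrices entrywise (subtract, using the top bit of each field as a guard), and combine the results by Boolean operations.
\end{itemize}

\begin{lemma}\label{lem:select}
For any positions $p_1,\dots,p_g\in[0,L)$, $g\le k$, there are three vectors of $g$ entries from which, given an $L$-bit $x$, the vector $(x_{p_1},\dots,x_{p_g})$ can be computed in $O(1)$ time.
\end{lemma}
\begin{proof}
Cut $x$ into $m=\lceil L/b\rceil$ blocks of $b=kf$ bits. Let $q_i=\lfloor p_i/b\rfloor$ and $Q=\{q_1,\dots,q_g\}$. Choose $e_1,\dots,e_g\in[0,k^3)$ in turn so that, with $s_i=m-q_i+e_i$, the sets $Q+s_i$ are pairwise disjoint. This is possible because at most $(i-1)|Q|^2<k^3$ values of $e_i$ are forbidden. Let $o_i=e_ib+(p_i\bmod b)$. We store the vectors $q$, $s$ and $o$.

\smallskip\noindent{\bf Phase 1: Regenerating the mask and the multiplier.} For $v\in\{q,s\}$ let $U(v)=\sum 2^{jb}$, summed over the distinct entries $j$ of $v$. To compute it, copy $v$ to $m+k^3$ rows of $b$ bits, test for equality with $J$, sum the rows, and test each sum for being nonzero.

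\smallskip\noindent{\bf Phase 2: Gathering the blocks.} Mask $x$ with $(2^b-1)U(q)$, which keeps the blocks in $Q$, and multiply by $U(s)$. The shifted copies occupy disjoint blocks, so there are no carries, and block $m+e_i$ of the product is block $q_i$ of $x$. Let $y$ consist of blocks $m,\dots,m+k^3-1$ of the product. It has $Y=k^3b$ bits, and $y_{o_i}=x_{p_i}$.

\smallskip\noindent{\bf Phase 3: Picking the bits.} Let $R=2Y$ and multiply $y$ by $\sum_{j<Y}2^{j(R-1)}$. The copies are disjoint, and bit $j$ of copy $j$ lands at position $jR$. Keeping only these positions gives a matrix of $YR=O(L)$ bits whose row $j$ starts with $y_j$. Copy this entry across the row. Keep entry $(j,i)$ only if $j=o_i$, by comparing $J$ with copies of $o$. The column sums form the required vector. \qed
\end{proof}

\section{$\delta$-nodes}\label{sec:node}

We name our node after the $\alpha$-, $\beta$- and $\gamma$-nodes of \cite{CFHK}.

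\subsection{Construction of $\delta$-nodes}

\begin{lemma}\label{lem:node}
For $L$-bit keys $y_0<\dots<y_g$, $g\le k$, there are five vectors of $g$ entries, called a \emph{$\delta$-node}, with which the rank of any $x$ among the keys can be found in $O(1)$ time by reading one key.
\end{lemma}
\begin{proof}
In the compacted binary trie of the keys, let node $i$, $1\le i\le g$, be the lowest common ancestor of leaves $i-1$ and $i$. It branches on the highest position $p_i$ at which $y_{i-1}$ and $y_i$ differ. Its leaves form an interval $[l_i,h_i]$. We store the vectors $l$ and $h$ and the selector for $p_1,\dots,p_g$.

A blind search for $x$ descends from the root, following bit $x_{p_i}$ at node $i$. Say that node $i$ \emph{excludes} leaf $j$ if
\[
(x_{p_i}=1\text{ and }l_i\le j<i)\quad\text{or}\quad(x_{p_i}=0\text{ and }i\le j\le h_i).
\]
The search ends at the only leaf that no node excludes. As in the parallel matching of \cite{PT14}, we test all leaves at once. After applying Lemma~\ref{lem:select}, we evaluate the condition for all $(j,i)$ in one matrix. We mark the row $j\le g$ whose sum is zero, and extract $j$ by masking $J$ and summing columns.

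The rest is the usual double search \cite{FG,CFHK}. The key $y_j$ has a longest common prefix with $x$. Read it. If $y_j=x$ we are done. Otherwise compute the highest position $p$ at which they differ, in $O(1)$ time \cite{FW}. The keys that agree with $x$ above position $p$ form a subtree, and they all differ from $x$ at $p$. Overwrite the bits of $x$ below $p$ with $x_p$ and search again. If $x_p=1$ we reach the last leaf of that subtree, which is the predecessor of $x$. If $x_p=0$ we reach its first leaf, which is the successor. \qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

Let $K=2^t$ and $m=\lfloor n/K\rfloor$. The \emph{samples} $z_i=\lfloor A[iK]/K\rfloor$, $1\le i\le m$, are strictly increasing, and each can be read with one key probe. Let $x'=\lfloor x/K\rfloor$, and let $\rho$ be the number of samples that are at most $x'$. Then $(\rho-1)K\le\rank(x)<(\rho+1)K$. Once $\rho$ is known, binary search finishes with $t+1$ key probes.

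Call the low $L$ bits of a sample its \emph{tail}, and the remaining bits its \emph{head}. There are $O(m)$ possible heads. Let $d_s=k^s$ for $0\le s\le10$, so that $d_{10}\ge L$. Let $d_{11}$ be $d_{10}$ times the least power of two that is at least $w/L$, so that $d_{11}\ge w$. The index has four parts.
\begin{enumerate}
\item The number of samples with each head, written in unary \cite{Elias}, with a constant-time select structure \cite{Clark}. This takes $O(m)$ bits. It yields the interval $G$ of those $i$ for which $z_i$ has the same head as $x'$.
\item The structure of \cite{PT06} on the $z_i$ with $d_{11}\mid i$. This takes $O(m)$ bits.
\item A packed array of the tails of the $z_i$ with $d_{10}\mid i$. This takes $O(m)$ bits.
\item For each $0\le s\le9$, consider the $i$ that are multiples of $d_s$ but not of $d_{s+1}$. Group them by $\lfloor i/d_{s+1}\rfloor$ and by the head of $z_i$, and build a $\delta$-node on the tails of each group. The entries belonging to $z_i$ are kept at position $i/d_s$ of five packed arrays. Each node is then a contiguous segment of these arrays and needs no pointer. This takes $O(m\lambda)$ bits.
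\end{enumerate}

Part 2 gives $\lfloor\rho/d_{11}\rfloor$. Its time is $O(\tau(n,w)+t)$. Indeed, dividing $n$ by $2^tw^{O(1)}$ adds $O(t+1)$ to the second term in the definition of $\tau$, and does not increase the other three.

For $s=10,\dots,0$ we pass from $u=\lfloor\rho/d_{s+1}\rfloor$ to $\lfloor\rho/d_s\rfloor$. This amounts to counting the $i\le m$ with $d_s\mid i$, $ud_{s+1}<i<(u+1)d_{s+1}$ and $z_i\le x'$. Those before $G$ count, those after $G$ do not, and those in $G$ are decided by their tails. For $s=10$ these tails occupy $O(w)$ consecutive bits of part 3, and one parallel comparison ranks the tail of $x'$ among them. For $s\le9$ they are the keys of one $\delta$-node. Thus $\rho$ is found with at most ten key probes and $O(1)$ further time. \qed

\section{Lower Bounds}

We prove Theorem~\ref{thm:lower}. We may assume that $B$ exceeds a large constant. We may also assume that the algorithm never probes a cell twice, so that it halts whatever string it is given as an index. The size of the index enters only through the following lemma.

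\begin{lemma}\label{lem:advice}
Let $Z_1,\dots,Z_m$ be independent, and let $I$ be an $r$-bit string that depends on them arbitrarily. Suppose that real functions $Y_i$ satisfy $\E\,2^{Y_i(\iota,Z_i)}\le2^\gamma$ for every $i$ and every fixed $r$-bit string $\iota$. Then $\E\sum_iY_i(I,Z_i)\le r+\gamma m$.
\end{lemma}
\begin{proof}
We have $\E\,2^{\sum_iY_i(I,Z_i)}\le\sum_\iota\prod_i\E\,2^{Y_i(\iota,Z_i)}\le2^{r+\gamma m}$. Apply Jensen's inequality. \qed
\end{proof}

\subsection{The case $\lambda<\log^5B$}

Let $h=\lfloor\log B-8\log\log B\rfloor$, $K=2^h$ and $N=\lfloor n/K\rfloor$. Then $N\ge(r+\lambda)\log^8B/(2\lambda)\ge rh^2$. We show that $t\ge(1-\varphi)h-3$, which gives both parts of the theorem in this case. Assume $t\le h$.

Form $N$ blocks of $K$ keys, each in its own interval of $2K$ integers, and put the remaining keys in fixed places after them. This uses at most $2n\le2^w$ integers. In block $i$ choose $Z_i$ uniformly from $[0,K)$. Key $j\in[0,K)$ of the block has offset $j$ if $j<Z_i$, and offset $K+j$ otherwise. The query of block $i$ has offset $K-1$, and its answer determines $Z_i$.

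Put each block in a set $\RR$ independently with probability $p=h^{-2}$. Condition on $\RR$, on the random bits of the algorithm, and on the blocks outside $\RR$. For $i\in\RR$, run the query of block $i$ with index $\iota$, and stop it if it tries to probe another block of $\RR$. If it ends with the correct answer, let $Y_i(\iota,Z_i)$ be $h$ minus the number of probes to block $i$. Otherwise let $Y_i(\iota,Z_i)=0$.

Each key has two possible values, so this run is a binary decision tree. Each leaf is correct for at most one value of $Z_i$. By Kraft's inequality, $\E\,2^{Y_i(\iota,Z_i)}\le2$. Applying Lemma~\ref{lem:advice} and then removing the conditioning gives $\E\sum_{i\in\RR}Y_i(I,Z_i)\le r+pN$ for the true index $I$.

On the other hand, given $i\in\RR$, the run with the true index is stopped with probability at most $pt$. Hence
\[
pN\bigl((1-\varphi-pt)h-t\bigr)\le r+pN .
\]
Since $pth\le1$ and $r\le pN$, we get $t\ge(1-\varphi)h-3$.

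\subsection{Random tries}

From now on $\lambda\ge\log^5B$. Let $h=\lfloor\log B\rfloor-C_0$ and $N=\lfloor n/2^h\rfloor$. Then $r/(N\lambda)\le2^{1-C_0}$ and $\lambda\ge h^5$. So for a large constant $C_0$ and large $B$,
\begin{equation}\label{eq:eps}
r+N\le\epsilon N\lambda,\qquad\text{where }\epsilon=10^{-15}.
\end{equation}
For $1\le j\le h$ define
\[
M_j=\bigl\lceil2^{\lambda/(4j^2)}\bigr\rceil,\qquad \ell_{h+1}=0,\qquad \ell_j=M_j(\ell_{j+1}+1),\qquad \ell=\ell_1 .
\]
Then $\ell+1\le\prod_j(M_j+1)\le3^h2^{\lambda\pi^2/24}\le2^{\lambda-1}\le L$.

\smallskip\noindent{\bf The table:} There are $N$ blocks. Each is described by a complete binary tree with internal nodes on levels $1,\dots,h$ and with $2^h$ leaves. The children of $v$ are $v0$ and $v1$, and the subtree of $v$ includes $v$.

Every internal node $v$ on level $j$ independently draws a \emph{label} $s_v$. It picks $z$ uniformly from $[0,M_j)$, and then a uniform bit string $s_v$ of length $z(\ell_{j+1}+1)$. The \emph{stem} of a root is empty, and the stem of a child is the concatenation $\sigma_{vb}=\sigma_vs_vb$. By induction, $|\sigma_v|+\ell_j\le\ell$ on level $j$.

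Each block has its own interval of $2^{\ell+h+1}$ integers. The offset of the key of leaf $\pi$ is $\sigma_\pi$, padded with ones to length $\ell+1$, followed by the $h$-bit number of $\pi$. The remaining keys have fixed places after the blocks. This uses at most $n2^{\ell+1}\le2^w$ integers. The keys are sorted in the order of the leaves, and the label $s_v$ affects only keys below $v$.

\smallskip\noindent{\bf The queries:} A query \emph{for} $\pi$ has as offset $\sigma_\pi$, padded with uniform bits to length $\ell$, followed by $h+1$ zeros. Its successor is the key of $\pi$. Given the table, let $\mu_v$ be the distribution of a query for a uniformly random leaf in the subtree of $v$. Thus $\mu_v=(\mu_{v0}+\mu_{v1})/2$.

Both the rank and the successor identify $\pi$. At the cost of one more probe, we may therefore assume that \emph{whenever the algorithm answers a query for $\pi$ correctly, it probes the key of $\pi$.}

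\begin{lemma}\label{lem:blind}
Let $v$ be on level $j\le h$. Fix a set $E$ of queries and all labels outside the subtree of $v$. Then $\E\,|\mu_{v0}(E)-\mu_{v1}(E)|\le M_j^{-1/2}$.
\end{lemma}
\begin{proof}
For a string $\sigma$ of length at most $\ell$, let $\psi(\sigma)$ be the probability that padding $\sigma$ as above gives a query in $E$. Let $\xi$ be a uniform string of length $\ell_j$. Then $X_d=\psi(\sigma_v\xi_1\cdots\xi_d)$ is a martingale with values in $[0,1]$. Put $m=\ell_{j+1}+1$.

Choose a leaf $\pi$ below $v$ uniformly. The distribution of the labels along the path from $v$ to $\pi$ does not depend on the path, so the turns of the path are uniform bits independent of these labels. Condition on the lengths of these labels, with $|s_v|=zm$. Then $(\psi(\sigma_vs_v),\psi(\sigma_\pi))$ is distributed as $(X_{zm},X_d)$ for some fixed $d$ with $zm<d\le(z+1)m$. Martingale increments are orthogonal and $z$ is uniform, so
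\[
\E\bigl(\psi(\sigma_\pi)-\psi(\sigma_vs_v)\bigr)^2\le\frac1{M_j}\sum_{z<M_j}\E\bigl(X_{(z+1)m}-X_{zm}\bigr)^2\le\frac1{4M_j}.
\]
Finally, $\mu_{vb}(E)$ is the average of $\psi(\sigma_\pi)$ over the leaves in the subtree of $vb$. Hence $|\mu_{v0}(E)-\mu_{v1}(E)|\le2\,\E_\pi|\psi(\sigma_\pi)-\psi(\sigma_vs_v)|$, and the Cauchy--Schwarz inequality completes the proof. \qed
\end{proof}

\subsection{An index exposes few nodes}

In this subsection the random bits of the algorithm are fixed. A \emph{test at $v$} is a deterministic procedure that receives a query and an index, probes keys that are \emph{not} below $v$, and accepts or rejects. For the actual table and its index, let $E_v$ be the set of accepted queries, and let
\[
c_v=\E_{x\sim\mu_v}\bigl[\mathbf 1[x\in E_v]\cdot(\text{number of probes of the test on }x)\bigr].
\]
Let $\eta=8^{-h}$. Given $0<p\le1$, we say that the test \emph{exposes} $v$ if
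\[
|\mu_{v0}(E_v)-\mu_{v1}(E_v)|>\eta+4pc_v .
\]

\begin{lemma}\label{lem:exposed}
Fix $j\le h$, a value of $p$, and one test at each level-$j$ node of each block. The expected number of exposed nodes is at most $64\epsilon j^2N/p$.
\end{lemma}
\begin{proof}
Put each level-$j$ node in a set $\RR$ independently with probability $p$. For $v\in\RR$, modify the test at $v$ so that it rejects instead of probing below another node of $\RR$. Let $E'_v(\iota)$ be the set that it accepts with index $\iota$. Call $v\in\RR$ \emph{biased for $\iota$} if $|\mu_{v0}(E'_v(\iota))-\mu_{v1}(E'_v(\iota))|>\eta$.

First we bound the number of biased nodes. Condition on $\RR$ and on all labels outside the subtrees of its nodes. Let $Z_v$ consist of the labels in the subtree of $v$. For fixed $\iota$ the set $E'_v(\iota)$ is now fixed, so whether $v$ is biased depends only on $Z_v$.

Write $M=M_j$, and note that $\log M\ge h^3/4\ge12h$. By Lemma~\ref{lem:blind} and Markov's inequality, $v$ is biased for $\iota$ with probability at most $M^{-1/2}/\eta\le M^{-1/4}$. Let $Y_v=\frac18\log M$ if $v$ is biased, and $Y_v=0$ otherwise. Then $\E\,2^{Y_v}\le1+M^{-1/8}\le2^\gamma$ with $\gamma=2^{1-h}$, and $\gamma|\RR|\le N$. By Lemma~\ref{lem:advice} and \eqref{eq:eps}, the expected number of nodes biased for the true index $I$ is at most
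\[
8(r+N)/\log M\le32\epsilon j^2N .
\]

Now fix the table instead, and let $v$ be exposed. Given $v\in\RR$, a query of $E_v$ on which the test makes $c$ probes is missing from $E'_v(I)$ with probability at most $pc$. So $\sum_b\mu_{vb}(E_v\setminus E'_v(I))$ has expectation at most $2pc_v$. With probability at least $1/2$ it is at most $4pc_v$, and then $v$ is biased for $I$. Thus every exposed node is a biased node of $\RR$ with probability at least $p/2$. The lemma follows. \qed
\end{proof}

\subsection{Randomized queries: proof of Theorem~\ref{thm:lower}(a)}

Choose a random table, a uniform block, and a query for a uniform leaf $\pi$ of that block. Let $v_1,\dots,v_h$ be the internal nodes on the path to $\pi$. Let $T$ be the number of probes, so $\E T\le t+1$.

Let $W_j=1$ if there is a probe below $v_j$ and the first such probe goes to the child that does not lead to $\pi$. Otherwise let $W_j=0$. Different levels count different probes, so $Q=T-\sum_jW_j\ge0$. Let $C_j$ be the number of probes before the first probe below $v_j$, or $0$ if there is no such probe. A probe counted on level $j$ or later is below $v_j$, so $C_j\le Q+j$.

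For $b\in\{0,1\}$, consider the test at $v$ that simulates the algorithm until it is about to probe below $v$. It accepts if this probe exists and goes to the subtree of $vb$. Let $F_{v,b}$ be its accepted set. On level $j$ use $p_j=2^{-j/2}/3$, and note that $\sum_jp_j<1$.

Condition on the table, on the random bits of the algorithm, and on $v_j=v$. The query then has distribution $\mu_v$, and the values $c_v$ of the two tests add up to the conditional expectation of $C_j$. If neither test exposes $v$, then under this conditioning
\[
\E W_j=\frac{\mu_{v0}(F_{v,1})+\mu_{v1}(F_{v,0})}2\ge\frac{\mu_v(F_{v,0}\cup F_{v,1})}2-\eta-p_j\,\E C_j .
\]
Remove the conditioning. There are $N2^{j-1}$ nodes on level $j$, so by Lemma~\ref{lem:exposed} the node $v_j$ is exposed with probability $O(j^22^{-j/2})$. A probe below $v_j$ occurs with probability at least $1-\varphi$. Therefore
\[
\E W_j\ge\frac{1-\varphi}2-\eta-p_j(\E Q+j)-O(j^22^{-j/2}).
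\]
Sum over $j$ and add $\E Q$. Since $\sum_jp_j<1$, we obtain $\E T\ge\frac{1-\varphi}2h-O(1)$. \qed

\subsection{Deterministic queries: proof of Theorem~\ref{thm:lower}(b)}

Let $G(v,q)$ be the set of queries for which none of the first $q$ probes is in the subtree of $v$. Let $G(v,q,b)$ be its subset for which, in addition, probe $q+1$ (if there is one) is not in the subtree of $vb$. A probe cannot go to both children, so
\begin{equation}\label{eq:G}
\begin{gathered}
G(v,q)=G(v,q,0)\cup G(v,q,1),\\
G(v,q,b)\subseteq G(vb,q+1)\cap G(v(1-b),q).
\end{gathered}
\end{equation}
The set $G(v,q,b)$ is accepted by a test at $v$ that makes at most $q$ probes, since only the address of probe $q+1$ is needed.

On level $j$ use $p=1/(4j)$ and the $2j$ tests with $0\le q<j$ and $b\in\{0,1\}$. Call a node exposed if any of them exposes it. By Lemma~\ref{lem:exposed}, the expected number of exposed nodes on level $j$ is at most $512\epsilon j^4N$. Give each of them weight $j^{-6}$, and let $\omega(v)$ be the total weight in the subtree of $v$. Since $512\epsilon\pi^2/6<100^{-6}$, there are a table and a block whose root has $\omega<100^{-6}$. Fix them.

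We walk down from this root with a counter $q$, initially $0$. At the current node $v$, on level $j$, we maintain
\[
q<j,\qquad \mu_v(G(v,q))\ge8^{1-j},\qquad \omega(v)<j^{-6}.
\]
The last condition implies that $v$ is not exposed. By \eqref{eq:G}, for some $b$ the set $E=G(v,q,b)$ has $\mu_v(E)\ge8^{1-j}/2\ge4\eta$. Its test has $c_v\le j\mu_v(E)$, so
\[
|\mu_{v0}(E)-\mu_{v1}(E)|\le\eta+\mu_v(E)\le\tfrac54\mu_v(E).
\]
Both children therefore give $E$ measure at least $\frac38\mu_v(E)\ge8^{-j}$.

If $\omega(vb)<(j+1)^{-6}$, move to $vb$ and increment $q$. Otherwise make a \emph{detour}: move to $v(1-b)$ and keep $q$. By \eqref{eq:G}, either move preserves the bound on the measure. A detour is possible only for $j\ge100$, and it leads to a node with
\[
\omega<j^{-6}-(j+1)^{-6}\le6j^{-7}<(j+1)^{-6}.
\]
So the invariant is preserved.

The weight never increases along the walk. Hence, after a detour on level $j$, a detour on a later level $j'$ requires $(j'+1)^{-6}<6j^{-7}$. For $j\ge100$ this gives $j'\ge j^{1.05}$. So there are $O(\log\log h)$ detours, and we reach a leaf $\pi$ with $q\ge h-O(\log\log h)$ and $\mu_\pi(G(\pi,q))>0$.

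Thus, on some query for $\pi$, the first $q$ probes miss the key of $\pi$. The algorithm must probe that key, so $t+1\ge q+1$. This gives $t\ge\log B-O(\log\log\log B)$. \qed

\section{Open Issues}

\begin{enumerate}
\item For deterministic queries, how fast does the factor $g$ defined after Theorem~\ref{thm:sharp} grow? We know only that it is unbounded and at most $(\log t)^{O(1)}$.
\item For randomized queries we have the leading constant $1/2$ in the range of Theorem~\ref{thm:sharp}(a). What is the exact number of key probes when the index has $o(\log\log w)$ bits per key?
\item Our node uses multiplication, while the $\gamma$-node of \cite{CFHK} does not. The best time for a node without multiplication remains open. We have also not improved the bounds for weak prefix search.
\item Our lower bounds assume a sorted table. What can be gained if the preprocessing may permute the keys?
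\end{enumerate}

\appendix
\section{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}

\subsection{Searching a trie by probing its leaves}

Divide the table into blocks of $k$ consecutive keys, the last possibly shorter. Apply Theorem~\ref{thm:upper} with $t=0$ to every $k$th key. This finds the block of $x$ with $O(n\log w/k)$ bits and $O(1)$ key probes.

Consider the compacted trie of a block. Let $|v|$ be the number of leaves in the subtree of $v$, and let $\dep(v)$ be the length of their common prefix. We store the shape of the trie, a blind trie on the set of depths of internal nodes, and the rank of each node's depth in that set. This takes $O(k(\log k+\log\log w))$ bits per block. It has two uses.
\begin{enumerate}
\item[(i)] If $d$ is the depth of an internal node, a blind search finds the rank of $d$ with no key probe.
\item[(ii)] Any number $d$ can be ranked among the depths with two key probes. The double search of Lemma~\ref{lem:node} reads one depth, and a depth is determined by two keys.
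\end{enumerate}

The keys that have the longest common prefix with $x$ are the leaves of the subtree of some node $e$. A probe to one of them is a \emph{hit}. Given a hit $y\ne x$, we find $e$ among the ancestors of $y$ by (ii). Then $x$ lies immediately before or after the keys of $e$, so its rank is known.

If a probe $y$ is a miss, its common prefix with $x$ has length $\dep(u)$, where $u$ is the lowest common ancestor of $y$ and $e$. By (i) we identify $u$. So we learn which of the subtrees hanging off the path to $y$ contains $e$.

It therefore suffices to make sure that some probe is a hit. At the end we use the probed key with the longest common prefix with $x$. Inferences made after a hit may be wrong, but they do no harm. If one of them is inconsistent, we stop probing.

\subsection{Proof of part (a)}

From the current node, initially the root, walk down at random to a leaf and probe it. Then repeat from the hanging subtree that the probe indicates. At a node $u$, choose the direction so that each child $ub$ is avoided with probability at most $\frac12\log(|u|/|ub|)$. This is possible because the two bounds add up to at least $1$.

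Every miss before the first hit is a wrong turn at a proper ancestor of $e$, and each such ancestor is passed once. The bounds telescope, so the expected number of these misses is at most $\frac12\log k$. Up to the first hit, every probe has a longer common prefix with $x$ than the one before. We stop as soon as this fails, which is at most one probe after the first hit. For $k\le\log w/\log\log w$, each block stores $O(\log w)$ bits. \qed

\subsection{Proof of part (b)}

A \emph{$t$-strategy} for $v$ makes at most $t$ probes, all in the subtree of $v$, and hits whenever $e$ is in that subtree. It may use stored advice. It may also use $O_t(1)$ \emph{separators}, each a Boolean function that takes the values $0$ and $1$ on two prescribed distinct strings. Separators are stored apart from the advice. The \emph{heavy leaf} of $v$ is the leaf reached by always moving to a larger child.

Let $P(\alpha)$ be the following statement: for every $c>0$ and all large enough $t$, every $v$ with $|v|\le\alpha2^t$ has a $t$-strategy with at most $c\log w+O_t(1)$ bits of advice. Probing the heavy leaf either hits or at least halves the subtree. So $P(1/2)$ holds, with no advice at all.

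\begin{lemma}
For $\alpha\ge1/2$, $P(\alpha)$ implies $P(1.1\alpha)$.
\end{lemma}
\begin{proof}
Fix a large integer $J$. A \emph{state} $(v,t,d)$ consists of a node, the number of remaining probes, and a number $d<\dep(v)$ known to the query. Initially $d=-1$. The \emph{ratio} of the state is $\rho=|v|/(\alpha2^t)$, which is initially at most $1.1$. A \emph{fork} is a node in the subtree of $v$ both of whose children have more than $\alpha2^{t-1}$ leaves. If $\rho\le1.4$, there is at most one fork.

If there is no fork, probe the heavy leaf. Every hanging subtree has at most $\alpha2^{t-1}$ leaves, and $P(\alpha)$ finishes the search.

Suppose that there is a fork $u$, with children $v_0,v_1$, and that $\rho\le1.2$. The states $(v_b,t-1,\dep(u))$ have ratios $\rho_b>1$ with $\rho_0+\rho_1\le2\rho$, so $\rho_b<1.4$. To \emph{advance to $v_b$}, probe the heavy leaf of $v_{1-b}$. Every hanging subtree other than $v_b$ has at most $\alpha2^{t-1}$ leaves and is handled by $P(\alpha)$. If $e$ is in the subtree of $v_b$, the probe reveals $\dep(u)$, and we are in the state of $v_b$.

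If the state of some $v_b$ has no fork, advance to it and finish as above. Otherwise let $u_0,u_1$ be the forks of these two states. Define the \emph{scale} and the \emph{potential} of a state with fork $u$ by
\[
i=\lfloor J\log_w(\dep(u)-d)\rfloor\in[0,J],\qquad \Phi=\rho-3^{-i}/10 .
\]
Let $i_b$ and $\Phi_b$ be these values for the state of $v_b$.

\smallskip\noindent{\bf Case 1: $\min\{i_0,i_1\}<i$.} Then $\Phi_0+\Phi_1\le2\rho-3^{1-i}/10=2\Phi-3^{-i}/10$. Advance to the child of smaller potential. The potential drops by at least $3^{-J}/20$. It starts below $1.1$, so the ratio stays at most $1.2$. It exceeds $0.9$ in every state with a fork, so this case occurs at most $4\cdot3^J$ times.

\smallskip\noindent{\bf Case 2: $i_0,i_1\ge i$.} Let $\Delta=\lceil w^{i/J}\rceil$, so that $\dep(u_b)\ge\dep(u)+\Delta$ for both $b$. Let $z$ be the least integer with $D=d+z\Delta>\dep(u)$. Then $D\le\dep(u_b)$ and $z\le w^{1/J}+1$. Storing $i$ and $z$ takes $\frac1J\log w+O(\log J)$ bits, and lets the query compute $D$.

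The keys below $u_b$ share a $D$-bit prefix $a_b$, and $a_0\ne a_1$. Take a separator that maps $a_0$ to $0$ and $a_1$ to $1$. Let $b$ be its value on the first $D$ bits of $x$. Then $e$ is not a proper descendant of $u_{1-b}$, since otherwise $x$ would start with $a_{1-b}$.

Run the $t$-strategy for $u_b$ given by $P(\alpha)$, which applies because $|u_b|<0.7\alpha2^t$. If its first probe shows that $e$ is outside the subtree of $u_b$, abandon it and probe a key below $u_{1-b}$. If both probes miss, they identify a subtree that contains $e$ and hangs off the paths from $v$ to $u_0$ and $u_1$. Since $|u_0|,|u_1|>\alpha2^{t-1}$, that subtree has at most $0.2\alpha2^t\le\alpha2^{t-2}$ leaves. So $P(\alpha)$ finishes with the remaining $t-2$ probes.

\smallskip
It remains to count the advice. The construction visits a single chain of $O(3^J)$ states. In a state with $t$ remaining probes, subtrees with at most $2^{t-3}$ leaves need no advice. So only $O(\alpha)$ of the applications of $P(\alpha)$ in that state need advice. If each takes $c'\log w+O_t(1)$ bits, the total is
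\[
\bigl(1/J+O(\alpha3^Jc')\bigr)\log w+O_t(1).
\]
Given $c$, choose $J\ge2/c$, then $c'$ small enough, and then $t$ large enough. \qed
\end{proof}

Thus $P(\alpha)$ holds for every $\alpha$. To store the separators, fix a binary code for $w$-bit strings with length $O(w)$ and relative distance $1/4$, and pad shorter strings with zeros. For any collection of pairs of distinct strings, some coordinate of the code separates at least a quarter of the pairs. Choosing such coordinates greedily gives one list of $O_t(\log n)$ coordinates that serves all separators in all blocks. A separator stores its place in the list in unary, and one bit that says whether to negate. This is $O(1)$ bits on average.

Take $k=\lfloor\alpha2^t\rfloor$ and $c=1$. The index has
\[
O(n\log w/k)+O_t(n\log\log w+\log n\log w)
\]
bits, which is $O(n\log w/(\alpha2^t))$ when $n$ and $w$ are large. A query makes $t+O(1)$ key probes. The constants in these last two bounds do not depend on $\alpha$, so taking $\alpha$ large proves part (b). \qed

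\end{document}
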